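# The Stochastic Wave Equation with Boundary Noise: boundary values in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave equation in a smooth bounded domain of $\mathbb R^d$, with Neumann data given by a Gaussian noise which is correlated in space and has index $H\in[1/2,1)$ in time. We find the necessary and sufficient condition for the solution to have square-integrable values on the boundary. It holds in every domain of dimension 2 or 3 when the spatial spectrum of the noise is monotone, and in strictly convex domains of any dimension for an arbitrary spectrum. The condition does not depend on the shape of the domain, and it is stronger, by a power, than the one found by Dalang and Lévêque for a hyperplane. For $H=1/2$ and a monotone spectrum, we solve the non-linear equation in strictly convex domains under the same condition.

## 1. Introduction

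For the wave equation with a noise acting in all of space, the existence of a random field solution in the sense of [Wa] is decided by an integrability condition on the spectral measure. This condition was found in [Da] for noise which is white in time, and in [BT] for noise which is fractional in time. Much less is known when the noise acts only on a surface. The basic model is
$$\frac{\partial^2u}{\partial t^2}=\Delta u\ \text{ in } D,\qquad \frac{\partial u}{\partial\nu}=b(u)+\sigma(u)\dot W\ \text{ on }\Gamma=\partial D, \tag{1}$$
where $\nu$ is the outward normal. The coefficients are evaluated on $\Gamma$. So the first question, which arises already for $b\equiv0$ and $\sigma\equiv1$, is whether the solution has values on the surface which carries the noise.

Dalang and Lévêque answered this question for a hyperplane ([DL2], see also [Lé]). For a noise which is white in time and has spatial spectral measure $m$, the solution is function-valued in the ambient space if and only if $\int(1+|\xi|)^{-1}m(d\xi)<\infty$. It has values on the hyperplane itself if and only if
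$$\int\frac{\log(2+|\xi|)}{1+|\xi|}\,m(d\xi)<\infty .$$
Under the second condition they solve non-linear equations in dimensions 2 and 3.

In [DL1], the same authors consider an isotropic noise on the boundary of a ball, and characterize the existence of a solution in $L^2(D)$. A general framework for hyperbolic equations with random boundary conditions is given in [BP]. An element of $L^2(D)$ need not have a trace, so the criterion of [DL1] leaves open the question of boundary values. We know of no sharp criterion for a curved boundary, even for the disc. We give one here.

Let $D\subset\mathbb R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary. Let $(\varphi_j)_{j\ge1}$ be a real orthonormal basis of $L^2(\Gamma)$ with $-\Delta_\Gamma\varphi_j=\mu_j^2\varphi_j$ and $0=\mu_1\le\mu_2\le\dots$. We take
$$W(t)=\sum_j\sqrt{q_j}\,W_j(t)\varphi_j,\qquad q_j\ge0, \tag{2}$$
where the $W_j$ are independent fractional Brownian motions of index $H\in[1/2,1)$. The isotropic noises on a sphere have this form. The linear equation has a solution in $L^2(D)$ exactly when
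$$\sum_j q_j(1+\mu_j)^{-2H}<\infty \tag{3}$$
(Remark 3.4). For the ball and $H=1/2$, this is the condition of [DL1]. We show that the condition for the existence of boundary values is
$$\sum_j q_j(1+\mu_j)^{-2H+1/3}<\infty. \tag{4}$$
Thus the logarithm of the flat case becomes the power $1/3$.

The following heuristic explains this power. At frequency $\lambda$, the rays which leave the boundary at an angle of order $\theta$ carry a fraction $\theta$ of the energy. Each contact of such a ray with the boundary has weight $\theta^{-1}$. A hyperplane is met once, and the sum over dyadic $\theta$ gives a logarithm. A convex boundary is met $\theta^{-1}$ times per unit time, as in a whispering gallery. The smallest angle, $\theta=\lambda^{-1/3}$, then dominates. Finally, every bounded domain has a strictly convex piece of boundary.

The deterministic trace theory of the Neumann problem is due to Lasiecka and Triggiani [LT] and, in sharp form, to Tataru [Ta]. We use Tataru's estimate in the form proved by Barnett, Hassell and Tacy [BHT]. The resulting operator norm bound gives only a sufficient condition, with $2/3$ in place of $1/3$ (Remark 3.5). To reach (4) we estimate Hilbert–Schmidt norms, and we show that waves near a strictly convex boundary keep their angle. As in [BT], the fractional norm in time is handled through its spectral representation.

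Section 2 sets up the problem and gives the estimates which hold in every domain. Section 3 contains the main result, Theorem 3.1. Section 4 treats the non-linear equation. The appendices contain a boundary layer construction and a Rellich identity.

## 2. The Framework

We write $\langle x\rangle=(1+x^2)^{1/2}$ and $\Lambda=(-\Delta_\Gamma)^{1/2}$. The norms of $L^2(D)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\Gamma$. Sobolev spaces are denoted by $\mathsf H^s$. For $g$ on $\Gamma$ we set $g_j=\langle g,\varphi_j\rangle$ and $\|g\|_{(s)}=\|\langle\Lambda\rangle^sg\|_\Gamma$. The *spectrum* of $g$ is $\{\mu_j:g_j\ne0\}$. Sums over $\lambda$ run over $1,2,4,\dots$. We call $D$ *strictly convex* if all principal curvatures of $\Gamma$ are positive.

Let $A$ be the operator $-\Delta$ with Neumann conditions, with real orthonormal eigenfunctions $e_k$ and eigenvalues $\lambda_k^2$. Let $R$ be the restriction to $\Gamma$. Then $R^*g\in\mathsf H^1(D)'$ has coefficients $\langle g,Re_k\rangle$. For $z\notin[0,\infty)$, the function $u=(A-z)^{-1}R^*g$ solves $-\Delta u=zu$, $\partial_\nu u=g$.

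For $\tau\in\mathbb R$ and $\gamma\ge1$, let $z=(\tau-i\gamma)^2$ and
$$U_\tau=(A-z)^{-1}R^*,\qquad N_\tau=RU_\tau,\qquad T_\tau=N_\tau-N_{-\tau}=-4i\gamma\tau\,U_\tau^*U_\tau .$$
Here $U_\tau$ acts from $L^2(\Gamma)$ to $L^2(D)$, and $U_\tau^*=R(A-\bar z)^{-1}$. We have $\|U_{-\tau}g\|=\|U_\tau g\|$ and
$$|\lambda_k^2-z|=|\lambda_k-\tau+i\gamma|\,|\lambda_k+\tau-i\gamma|\ge\langle\lambda_k-\tau\rangle\langle\lambda_k+\tau\rangle. \tag{5}$$
The constants in $\lesssim$ and $\asymp$ may depend on $D$, $H$ and the time $t$. They do not depend on $\gamma$.

Let $\chi_m=1_{[m-1,m)}(\sqrt A)$ for integers $m\ge1$. The quasi-orthogonality theorem of [BHT] (Theorem 1.6 of the arXiv version) states that, in every smooth bounded domain,
$$\sup_m\|G_m(\Lambda)R\chi_m\|_{L^2(D)\to L^2(\Gamma)}<\infty,\qquad G_m(\mu)=\max(1-\mu^2/m^2,\ m^{-2/3})^{1/2}. \tag{6}$$
(The weight in [BHT] is a smooth function comparable to $G_m$.) For $\tau\ge1$, we measure the angle of incidence by
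$$\vartheta_\tau(\mu)=\max\big\{\tau^{-1/3},\ \min(1,|1-\mu^2/\tau^2|^{1/2})\big\}.$$

**Lemma 2.1.** *For $\tau\ge1$,*
$$\|U_\tau g\|\lesssim\tau^{-1}\|\vartheta_\tau(\Lambda)^{-1}g\|_\Gamma. \tag{7}$$
*Consequently,*
$$\|R(A-z)^{-1}\|_{L^2(D)\to L^2(\Gamma)}\lesssim\tau^{-2/3},\qquad \|\vartheta_\tau(\Lambda)T_\tau g\|_\Gamma\lesssim\gamma\|U_\tau g\|. \tag{8}$$

**Proof:** We first show that $\|\chi_mR^*g\|\lesssim\|\vartheta_m(\Lambda)^{-1}g\|_\Gamma$. For the part of $g$ with $\mu_j^2\le m^2+m^{4/3}$, this is the dual of (6).

For the remaining part, put $b_j=\mu_j^2-m^2$, so that $b_j^{3/2}\gtrsim\mu_j^2$. By density we may take $g$ to be a finite sum. Lemma A.1 with $\zeta=m^2$ gives
$$\|\chi_mR^*g\|^2\lesssim m^2\|w\|^2+\|F\|^2\lesssim\sum_j|g_j|^2\mu_j^4b_j^{-5/2}\lesssim\sum_j|g_j|^2\mu_j^2b_j^{-1},$$
and $\mu_j^2/b_j\lesssim\vartheta_m(\mu_j)^{-2}$.

Next, $\vartheta_m^{-2}\lesssim\langle m-\tau\rangle^{2/3}\vartheta_\tau^{-2}$. If $\tau/2\le m\le2\tau$, this follows from $\vartheta_\tau^2\lesssim\vartheta_m^2+|m-\tau|/\tau$ and $\vartheta_m^2\ge m^{-2/3}$. Otherwise it follows from $m\lesssim|m-\tau|$. By (5),
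$$\|U_\tau g\|^2\lesssim\tau^{-2}\sum_m\langle m-\tau\rangle^{-4/3}\|\vartheta_\tau(\Lambda)^{-1}g\|_\Gamma^2 .$$
This proves (7), and (8) follows by taking adjoints. $\Box$

**Lemma 2.2.** *a) For $|\tau|\le1$ we have $\|U_\tau g\|\lesssim\|g\|_{(-3/2)}$. For $\lambda\ge1$,*
$$\int_\lambda^{2\lambda}\|U_\tau g\|^2d\tau\lesssim\sum_j|g_j|^2\frac{\lambda^2}{(\lambda+\mu_j)^3}. \tag{9}$$

*b) Fix $C_0\ge1$. Let $\omega\ge2$, $C_0^{-1}\omega^{2/3}\le a\le C_0\omega$ and $\zeta=\omega^2+ia^2$. Let $I\subset[\omega/2,2\omega]$ be a Borel set on which $|\tau^2-\omega^2|\le C_0a^2$. Then*
$$\int_I\|U_\tau\,a^2(\Lambda^2-\zeta)^{-1}g\|^2d\tau\lesssim\frac{a^4}{\omega^2}\sum_j\frac{|g_j|^2}{|\mu_j^2-\zeta|^{3/2}}. \tag{10}$$
*In particular, if $|\mu_j^2-\omega^2|\le C_0a^2$ on the spectrum of $g$, then*
$$\int_I\|U_\tau g\|^2d\tau\lesssim a\omega^{-2}\|g\|_\Gamma^2. \tag{11}$$

**Proof:** a) By the trace theorem and elliptic regularity, for $u$ in the domain of $A$,
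$$\|(\lambda+\Lambda)^{3/2}Ru\|_\Gamma\lesssim\|u\|_{\mathsf H^2}+\lambda^2\|u\|\lesssim\|(A+\lambda^2)u\|.$$
By duality, $\|(A+\lambda^2)^{-1}R^*g\|\lesssim\|(\lambda+\Lambda)^{-3/2}g\|_\Gamma$. By (5), $|\lambda_k^2-z|\gtrsim1+\lambda_k^2$ for $|\tau|\le1$, and $\int_\lambda^{2\lambda}|\lambda_k^2-z|^{-2}d\tau\lesssim\lambda^2(\lambda_k^2+\lambda^2)^{-2}$. Both claims follow.

b) We have
$$\int_I|\lambda_k^2-z|^{-2}d\tau\lesssim a^4\omega^{-2}|\lambda_k^2-\zeta|^{-2}.$$
Indeed, the left side is always $\lesssim\omega^{-2}$, which suffices when $|\lambda_k^2-\omega^2|\le2C_0a^2$. Otherwise $|\lambda_k^2-z|\ge|\lambda_k^2-\tau^2|\gtrsim|\lambda_k^2-\zeta|$, and $|I|\lesssim a^2/\omega\lesssim a^4/\omega^2$.

Apply Lemma A.1 to $h=a^2(\Lambda^2-\zeta)^{-1}g$. It gives $\|(A-\zeta)^{-1}R^*h\|\le\|w\|+a^{-2}\|F\|$. Put $b_j=|\mu_j^2-\zeta|=|\alpha_j|^2\ge a^2$. Then $\operatorname{Re}\alpha_j\ge a^2/(2\sqrt{b_j})$, so
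$$\|w\|^2\lesssim\sum_j|g_j|^2a^2b_j^{-5/2},\qquad a^{-4}\|F\|^2\lesssim\sum_j|g_j|^2\frac{(\omega+\mu_j)^4}{b_j^3(\operatorname{Re}\alpha_j)^3}.$$
If $\mu_j\le2\omega$, the last fraction is $\lesssim\omega^4a^{-6}b_j^{-3/2}$. If $\mu_j>2\omega$, then $\operatorname{Re}\alpha_j\asymp\sqrt{b_j}\asymp\mu_j$, and the fraction is $\lesssim\mu_j^{-5}$. All coefficients are therefore $\lesssim b_j^{-3/2}$, which proves (10). For (11), apply (10) to $a^{-2}(\Lambda^2-\zeta)g$. $\Box$

From (8) and Lemma 2.2.a we obtain, for all $\tau\in\mathbb R$ and $-2<p<1$,
$$\|T_\tau g\|_\Gamma\lesssim\gamma\langle\tau\rangle^{1/3}\|U_\tau g\|,\qquad\int_{\mathbb R}\langle\tau\rangle^p\|U_\tau g\|^2d\tau\lesssim\|g\|_{((p-1)/2)}^2. \tag{12}$$

We can now restrict the fundamental solution to the boundary. Let
$$K_n(s)g=\sum_{k\le n}\frac{\sin(\lambda_ks)}{\lambda_k}\langle g,Re_k\rangle Re_k,$$
where the quotient means $s$ if $\lambda_k=0$. The Fourier transform of $e^{-\gamma|s|}K_n(s)g$ is $-4i\gamma\tau U_\tau^*\pi_nU_\tau g$, where $\pi_n$ projects on $e_1,\dots,e_n$. It differs from $T_\tau g$ by at most $C\gamma\langle\tau\rangle^{1/3}\|(1-\pi_n)U_\tau g\|$.

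By (12) with $p=2/3$, the operators $K_n$ are uniformly bounded from $L^2(\Gamma)$ to $L^2(e^{-2|s|}ds;L^2(\Gamma))$, and they converge strongly. We call the limit $K$. Then
$$\mathcal F\big(e^{-\gamma|s|}Kg\big)(\tau)=T_\tau g,\qquad\mathcal F\big(1_{\{s>0\}}e^{-\gamma s}Kg\big)(\tau)=N_\tau g. \tag{13}$$

Consider (1) with $b\equiv0$, $\sigma\equiv1$ and zero initial data. The solution driven by the $j$-th term of (2) has as its trace the $j$-th term of
$$u(t)|_\Gamma=\sum_j\sqrt{q_j}\int_0^tK(t-s)\varphi_j\,dW_j(s). \tag{14}$$
We say that *$u(t)$ has boundary values* if this series converges in $L^2(\Omega\times\Gamma)$. Its terms are independent and centered. By the spectral formula for Wiener integrals ([PT], [BT, Appendix A]), convergence means that $\sum_jq_jV_t(\varphi_j)<\infty$, where
$$V_t(g)=c_H\int_{\mathbb R}\|\mathcal F(1_{[0,t]}Kg)(\tau)\|_\Gamma^2\,|\tau|^{1-2H}d\tau,\qquad c_H>0.$$
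For $H=1/2$, $V_t(g)=\int_0^t\|K(s)g\|_\Gamma^2ds$.

Let $\|\cdot\|_*$ be the norm of $\mathsf H^{1/2-H}(\mathbb R;L^2(\Gamma))$. For $f$ supported in $[0,t]$ we have $\sup_{|\tau|\le1}\|\mathcal Ff(\tau)\|_\Gamma\lesssim\|f\|_*$. Hence $V_t(g)\asymp\|1_{[0,t]}Kg\|_*^2$.

Since $|1/2-H|<1/2$, indicators of intervals are bounded multipliers for $\|\cdot\|_*$ (see [LM, Chapter 1]). A bounded Lipschitz function $\psi$ is a multiplier of norm $\lesssim\|\psi\|_\infty+\|\psi'\|_\infty$. It follows that $V_{t'}\lesssim V_t$ for $t'\le t$, and that
$$V_t(g)\le C_{t,\gamma}\int_{\mathbb R}\langle\tau\rangle^{1-2H}\|T_\tau g\|_\Gamma^2d\tau. \tag{15}$$
In particular, $V_t(g)\lesssim\|g\|_\Gamma^2$.

## 3. The linear equation

Throughout this section, $\kappa=2H-1/3$ and $t>0$ is arbitrary.

**Theorem 3.1.** *a) Let $D$ be any smooth bounded domain, and let $(q_j)$ be non-increasing. If $u(t)$ has boundary values, then (4) holds. The converse is true if $d\le6H$. In particular, for $d\in\{2,3\}$ and every $H\in[1/2,1)$, $u(t)$ has boundary values if and only if (4) holds.*

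*b) Let $D$ be strictly convex. For every $d\ge2$ and every non-negative sequence $(q_j)$, $u(t)$ has boundary values if and only if (4) holds.*

**Example 3.2.** Let $q_j=\langle\mu_j\rangle^{\alpha-d+1}$ with $0<\alpha<d-1$, the analogue on $\Gamma$ of the Riesz covariance $|x-y|^{-\alpha}$. Then (4) reads $\alpha<2H-1/3$. For $H=1/2$ this is $\alpha<2/3$, while on a hyperplane the condition is $\alpha<1$. If $d=2$ and the noise is white in space, (4) reads $H>2/3$.

**Example 3.3.** Let $D$ be a ball and let the noise be isotropic, as in [DL1]. The sum of the terms of (14) over one space of spherical harmonics is an isotropic field. So the series defining $u(t,x)$ converges in $L^2(\Omega)$ at every point of the sphere if (4) holds, and at no point otherwise.

**Remark 3.4.** By [BT, Section 3], the variance of $\int_0^t\lambda_k^{-1}\sin(\lambda_k(t-s))\,dW_j(s)$ is comparable to $\langle\lambda_k\rangle^{-1-2H}$. (For $H=1/2$ this is a direct computation.) Therefore
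$$E\|u(t)\|^2\asymp\sum_jq_j\|(1+A)^{-(2H+1)/4}R^*\varphi_j\|^2.$$
The domain of $(1+A)^{(2H+1)/4}$ is $\mathsf H^{H+1/2}(D)$, and $R$ maps it onto $\mathsf H^H(\Gamma)$. By duality, the last norm is comparable to $\langle\mu_j\rangle^{-H}$. This proves the criterion (3) in every smooth bounded domain.

**Remark 3.5.** By (12) and (15), $V_t(g)\lesssim\|g\|_{(1/3-H)}^2$. So (4) with $2/3$ in place of $1/3$ is sufficient in all cases. We do not know whether (4) itself is sufficient in every domain when $d>6H$.

**Proof of Theorem 3.1:** If $D$ is strictly convex, Propositions 3.8 and 3.10 below give $V_t(\varphi_j)\asymp\langle\mu_j\rangle^{-\kappa}$ for all large $j$. This proves b).

For a), let $S(\ell)=\sum_{\mu_j\le\ell}\langle\mu_j\rangle^{-\kappa}$. By Weyl's law, for $\ell\ge1$,
$$S(\ell)\asymp\sum_{\lambda\le\ell}\lambda^{d-1-\kappa},\qquad S(2\ell)\asymp S(\ell),\qquad\sum_{j\le n}\langle\mu_j\rangle^{-\kappa}\asymp S(\langle\mu_n\rangle). \tag{16}$$
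Proposition 3.11 then gives
$$\sum_{j\le n}V_t(\varphi_j)\ge c\sum_{j\le n}\langle\mu_j\rangle^{-\kappa}-C\quad\text{for all }n.$$
If $d\le6H$, Proposition 3.6 gives $\sum_{j\le n}V_t(\varphi_j)\lesssim\sum_{j\le n}\langle\mu_j\rangle^{-\kappa}$. By Abel summation, both inequalities persist after inserting the non-increasing weights $q_j$, with $Cq_1$ in place of $C$. $\Box$

We begin with the upper bound in an arbitrary domain. For $\tau\in[\lambda,2\lambda]$, let $\theta_j(\tau)\in\{1,\frac12,\frac14,\dots\}$ be defined by $\theta_j/2<\vartheta_\tau(\mu_j)\le\theta_j$. Then $\theta_j\ge(2\lambda)^{-1/3}$. If $\theta_j\le1/2$, then $|\mu_j^2-\tau^2|\le\theta_j^2\tau^2$ and $\lambda/2\le\mu_j\le3\lambda$.

**Proposition 3.6.** *If $d\le6H$, then $\sum_{\mu_j\le\ell}V_t(\varphi_j)\lesssim S(\ell)$ for $\ell\ge1$.*

**Proof:** We use (15) with $\gamma=1$. By symmetry we may take $\tau\ge0$. The region $\tau\le1$ contributes $\lesssim S(\ell)$, by (12).

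Let $\tau\in[\lambda,2\lambda]$ and $t_{ij}=|\langle T_\tau\varphi_j,\varphi_i\rangle|=t_{ji}$. By (8),
$$\sum_{i:\ \theta_i\ge\theta}t_{ij}^2\lesssim\theta^{-2}\|U_\tau\varphi_j\|^2. \tag{17}$$
For $\theta\le1/2$, (11) with $\omega=\mu_j$ and $a=\theta\lambda$ gives
$$\int_\lambda^{2\lambda}1_{\{\theta_j=\theta\}}\|U_\tau\varphi_j\|^2d\tau\lesssim\theta/\lambda. \tag{18}$$
We must bound $\sum_\lambda\lambda^{1-2H}\int_\lambda^{2\lambda}\sum_{\mu_j\le\ell}\sum_it_{ij}^2\,d\tau$. We divide the pairs $(i,j)$ into three classes.

*Pairs with $\theta_i=1$.* By (17), and (12) with $p=1-2H$, they contribute $\lesssim\sum_{\mu_j\le\ell}\langle\mu_j\rangle^{-2H}\le S(\ell)$.

*Pairs with $\theta_i,\theta_j\le1/2$.* They occur only for $\lambda\le2\ell$. We drop the constraint $\mu_j\le\ell$, and by symmetry we assume $\theta_i\ge\theta_j$. There are $O(\lambda^{d-1})$ indices $j$. By (17) and (18), the integral is
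$$\lesssim\lambda^{d-1}\sum_\theta(\theta\lambda)^{-1}\lesssim\lambda^{d-5/3}.$$
These pairs contribute $\lesssim\sum_{\lambda\le2\ell}\lambda^{d-1-\kappa}\lesssim S(\ell)$.

*Pairs with $\theta_i=\theta\le1/2$ and $\theta_j=1$.* Summing first over $j$, and using (17) and (18) with the indices exchanged, we bound the integral by $C\lambda^{d-2}\theta$. Summing first over $i$, and using (17) and (9), we bound it by $C\ell^{d-1}\theta^{-2}\lambda^{-1}$. The first bound shows that the scales $\lambda\le\ell$ contribute $\lesssim S(\ell)$. For $\lambda>\ell$ we sum the smaller of the two bounds over $\theta$. The contribution is at most a constant times
$$\ell^{d-1}\sum_{\lambda>\ell}\lambda^{-2H}\min\big\{(\lambda/\ell)^{2(d-1)/3},\ \lambda^{2/3}\big\}.$$
If $d=2$, the sum is $\lesssim\ell^{-2H}$. If $d\ge3$, its terms form a geometric progression on each side of $\lambda_*=\ell^{(d-1)/(d-2)}$. The sum is then $\lesssim\ell^{-2H}\log(2\ell)+\lambda_*^{2/3-2H}$. Finally,
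$$\Big(2H-\frac23\Big)\frac{d-1}{d-2}\ge2H-\frac13\iff d\le6H.$$
Hence the contribution is $\lesssim\ell^{d-1-\kappa}\lesssim S(\ell)$. $\Box$

We turn to strictly convex domains. We use the coordinates $(r,y)$ and the cutoff $\chi$ of Appendix A. Let $\rho\in C^\infty(\overline D)$ be positive in $D$ and equal to $r$ for $r\le\delta$. Set
$$X=\nabla\rho\cdot\nabla,\qquad B=-\chi(r)\Delta_\Gamma,\qquad L=\Lambda^2-\tau^2,$$
where $\Delta_\Gamma$ acts in the variable $y$. The next lemma says that $L$ almost commutes with $N_\tau$. It is the wave counterpart of the classical fact that a billiard trajectory near a strictly convex boundary keeps the order of magnitude of its angle.

**Lemma 3.7.** *Let $D$ be strictly convex. There exists $\gamma_0\ge2$ with the following property. Let $\gamma\ge\gamma_0$ and $\tau\ge\gamma^3$, and let $f$ have spectrum in $[0,2\tau]$. Put $u=U_\tau f$ and*
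$$Z(f)=\|U_\tau Lf\|+\tau^{4/3}\|U_\tau f\|+\tau^{1/3}\|f\|_\Gamma .$$
*Then*
$$LN_\tau f=N_\tau Lf+R(A-z)^{-1}\mathcal E \tag{19}$$
*for some $\mathcal E\in L^2(D)$, and*
$$\tau^{-1}\|\mathcal E\|+\tau^{2/3}\|Xu\|+\tau\|Ru\|_\Gamma+\tau\|\rho\nabla u\|\lesssim Z(f). \tag{20}$$

**Proof:** The function $u$ is smooth on $\overline D$. Let $v=(B-\tau^2)u$ and $\mathcal E=[-\Delta,B]u$. Then $(-\Delta-z)v=\mathcal E$. Since $B$ commutes with $\partial_r$ near $\Gamma$, we have $\partial_\nu v=Lf$. Therefore
$$v=U_\tau Lf+(A-z)^{-1}\mathcal E, \tag{21}$$
and (19) follows by restriction to $\Gamma$. Let
$$Y=\|v\|+\tau^{4/3}\|u\|+\tau^{1/3}\|f\|_\Gamma.$$
We first prove (20) with $Y$ in place of $Z(f)$.

By strict convexity, the dual metric of the surface at distance $r$ from $\Gamma$ is at least $1+cr$ times that of $\Gamma$. Hence, in all of $D$,
$$p(u):=|\nabla u|^2-\chi|\nabla_\Gamma u|^2\gtrsim|Xu|^2+\rho|\nabla u|^2,$$
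where $\nabla_\Gamma$ is the gradient in $y$ for the metric of $\Gamma$.

We have $-\Delta u-Bu=(z-\tau^2)u-v$. The right side has norm $\lesssim Y$, because $|z-\tau^2|\lesssim\gamma\tau\le\tau^{4/3}$. Multiply this equation by $\bar u$, and then by $\rho\bar u$, integrate by parts and take real parts. The terms in which a derivative falls on $\rho$ or on the volume element contain a first derivative of $|u|^2$, and we integrate them by parts once more. We obtain
$$\|Xu\|^2\lesssim\int_Dp(u)\lesssim Y\|u\|+\|u\|^2+\|f\|_\Gamma\|Ru\|_\Gamma, \tag{22}$$
$$\|\rho\nabla u\|^2\lesssim\int_D\rho\,p(u)\lesssim Y\|\rho u\|+\|u\|^2+\|Ru\|_\Gamma^2. \tag{23}$$

The divergence theorem for $|u|^2\nabla\rho$ gives $\|Ru\|_\Gamma^2\lesssim\|u\|\|Xu\|+\|u\|^2$. Put $x_1=\tau^{2/3}\|Xu\|$ and $x_2=\tau\|Ru\|_\Gamma$. This inequality and (22) yield
$$x_2^2\lesssim Y^2+Yx_1,\qquad x_1^2\lesssim Y^2+Yx_2.$$
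Thus $x_1+x_2\lesssim Y$.

Multiplying $-\Delta u=zu$ by $\rho^2\bar u$, we get $\operatorname{Re}z\,\|\rho u\|^2=\|\rho\nabla u\|^2+O(\|u\|^2)$. Since $\operatorname{Re}z\ge\tau^2/2$, it follows that $\tau\|\rho u\|\lesssim\|\rho\nabla u\|+\|u\|$. Inserting this in (23) gives $\tau\|\rho\nabla u\|\lesssim Y$.

The commutator $[-\Delta,B]$ is a differential operator of order three. Near $\Gamma$, its principal symbol is a multiple of the Poisson bracket $\{\xi_r^2+|\eta|_r^2,\ |\eta|_0^2\}$, which vanishes at $r=0$. Hence $\|\mathcal E\|\lesssim\|\rho u\|_{\mathsf H^3}+\|u\|_{\mathsf H^2}$. The function $\rho u$ vanishes on $\Gamma$ and satisfies $-\Delta(\rho u)=z\rho u-2Xu-u\Delta\rho$. By elliptic regularity for the Dirichlet and Neumann problems,
$$\|\rho u\|_{\mathsf H^3}\lesssim\tau^2(\|\rho\nabla u\|+\|u\|)+\|u\|_{\mathsf H^2},\qquad\|u\|_{\mathsf H^2}\lesssim\tau^2\|u\|+\tau^{1/2}\|f\|_\Gamma .$$
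So $\|\mathcal E\|\lesssim\tau Y$.

Finally, $|\operatorname{Im}z|=2\gamma\tau$, and (21) gives $\|v\|\le\|U_\tau Lf\|+CY/\gamma$, with $C$ independent of $\gamma$. For $\gamma_0\ge2C$ this implies $Y\le2Z(f)$. $\Box$

**Proposition 3.8.** *Let $D$ be strictly convex and $\gamma=\gamma_0$. For $g\in L^2(\Gamma)$,*
$$V_t(g)\lesssim\int_{\mathbb R}\langle\tau\rangle^{1-2H}\|T_\tau g\|_\Gamma^2d\tau\lesssim\|g\|_{(-\kappa/2)}^2 .$$

**Proof:** The first inequality is (15). For the second we may take $\tau\ge0$. Let $\Pi_\theta=\Pi_\theta(\tau)$ be the projection on the span of $\{\varphi_i:\theta_i(\tau)=\theta\}$. By (8) and (12), the term $\Pi_1T_\tau g$ and any bounded range of $\tau$ contribute $\lesssim\|g\|_{(-H)}^2$.

Fix $\lambda\ge\gamma_0^3$ and a dyadic $\theta\in[(2\lambda)^{-1/3},1/2]$, and put $a=\theta\lambda$. Divide $[\lambda,2\lambda]$ into $\theta^{-2}$ equal intervals $I$, with left endpoints $\omega_I$. Set
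$$\zeta_I=\omega_I^2+ia^2,\qquad h_I=a^2(\Lambda^2-\zeta_I)^{-1}g.$$
We claim that
$$\|\Pi_\theta T_\tau g\|_\Gamma\lesssim\theta^{-1}\|U_\tau h_I\|,\qquad\tau\in I. \tag{24}$$

Let $f=\Pi_\theta f$ have norm one, and let $f'=(\Lambda^2-\bar\zeta_I)f$. Both $f'$ and $Lf$ lie in the range of $\Pi_\theta$ and have norm $\lesssim a^2$. By (7),
$$\|U_\tau f'\|\lesssim a,\qquad Z(f)\lesssim a+\lambda^{1/3}\theta^{-1}\lesssim a.$$
By complex conjugation, Lemma 3.7 also holds with $\bar z$ in place of $z$. Subtracting the two versions of (19), we get
$$(\Lambda^2-\bar\zeta_I)T_\tau f=T_\tau f'+R(A-z)^{-1}\mathcal E-R(A-\bar z)^{-1}\mathcal E',\qquad\|\mathcal E\|+\|\mathcal E'\|\lesssim\lambda a.$$
Since $T_\tau=-4i\gamma\tau U_\tau^*U_\tau$ is skew-adjoint,
$$|\langle T_\tau g,f\rangle|=a^{-2}|\langle h_I,(\Lambda^2-\bar\zeta_I)T_\tau f\rangle|\lesssim a^{-2}\|U_\tau h_I\|\big(\lambda\|U_\tau f'\|+\lambda a\big).$$
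This proves (24).

By (24) and (10),
$$\int_\lambda^{2\lambda}\|\Pi_\theta T_\tau g\|_\Gamma^2d\tau\lesssim a^2\sum_j|g_j|^2\sum_I|\mu_j^2-\zeta_I|^{-3/2}.$$
The points $\omega_I^2$ are at least $2a^2$ apart, so the inner sum is $\lesssim a^{-3}$. If $\mu_j\notin[\lambda/2,4\lambda]$, it is also $\lesssim\theta^{-2}(\lambda+\mu_j)^{-3}$. After summation over $\theta$, the coefficient of $|g_j|^2$ is at most a constant times
$$\lambda^{-2/3}1_{\{\lambda/2\le\mu_j\le4\lambda\}}+\lambda^2(\lambda+\mu_j)^{-3}\log(2\lambda).$$
We multiply by $\lambda^{1-2H}$ and sum over $\lambda$. The result is $\lesssim\langle\mu_j\rangle^{-\kappa}+\langle\mu_j\rangle^{-2H}\log(2+\mu_j)\lesssim\langle\mu_j\rangle^{-\kappa}$. $\Box$

For the lower bound, we first show that a boundary impulse sends enough energy in the glancing directions. Let $\mathcal G_\mu$ be the space of functions with spectrum in $[\mu-\mu^{1/3},\mu+\mu^{1/3}]$.

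**Lemma 3.9.** *There exists $M\ge1$, depending only on $D$, with the following property. If $\gamma\ge1$, $\mu$ is large enough in terms of $\gamma$, and $g\in\mathcal G_\mu$ has norm one, then*
$$\int_{|\tau-\mu|\le M\mu^{1/3}}\|U_\tau g\|^2d\tau\gtrsim\gamma^{-1}\mu^{-4/3}.$$

**Proof:** Let $n_k=|\langle g,Re_k\rangle|^2$ and
$$\Phi(a)=a^4\|(A-\mu^2-ia^2)^{-1}R^*g\|^2=\sum_k\frac{a^4n_k}{(\lambda_k^2-\mu^2)^2+a^4}.$$
For $2\mu^{2/3}\le a\le\mu$, apply Lemma A.1 with $\zeta=\mu^2+ia^2$. Then $|\alpha_j|\asymp\operatorname{Re}\alpha_j\asymp a$. Hence $\|w\|\asymp a^{-3/2}$ and $a^{-2}\|F\|\lesssim\mu^2a^{-3}\|w\|$. So there is a constant $M_0$ such that $\Phi(a)\asymp a$ for $a_0:=M_0\mu^{2/3}\le a\le\mu$.

For a large constant $M_1$, and $\mu\ge M_1a_0$, it follows that
$$\sum_{|\lambda_k^2-\mu^2|\le M_1^2a_0^2}n_k\ \ge\ \Phi(a_0)-2M_1^{-4}\Phi(M_1a_0)\ \gtrsim\ \mu^{2/3}.$$
Take $M=M_0^2M_1^2+1$ and $\mu\ge\gamma^3$. For every $k$ in this sum, the domain of integration contains $[\lambda_k-\gamma,\lambda_k+\gamma]$. By the equality in (5), the integral of $|\lambda_k^2-z|^{-2}$ over that interval is $\gtrsim\gamma^{-1}\mu^{-2}$. $\Box$

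**Proposition 3.10.** *Let $D$ be strictly convex. Then $V_t(g)\gtrsim\mu^{-\kappa}\|g\|_\Gamma^2$ for all large $\mu$ and all $g\in\mathcal G_\mu$.*

**Proof:** Let $\|g\|_\Gamma=1$ and $\gamma\ge\gamma_0$. Let $I=[\mu-M\mu^{1/3},\mu+M\mu^{1/3}]$, with $\mu$ large in terms of $\gamma$. For $\tau\in I$, Lemma B.1 and (20) give
$$\tau^2\|U_\tau g\|^2\lesssim\|LN_\tau g\|_\Gamma\|N_\tau g\|_\Gamma+1+\gamma\tau^{-1}Z(g)^2. \tag{25}$$
By (19), (20) and (8),
$$\|LN_\tau g\|_\Gamma\lesssim\tau^{-1}Z(Lg)+\tau^{1/3}Z(g).$$

Write $L=(\Lambda^2-\mu^2)+(\mu^2-\tau^2)$, expand its powers, and apply (11) with $\omega=\mu$ and $a=\mu^{2/3}$. For $k=0,1,2$ we obtain
$$\int_I\|U_\tau L^kg\|^2d\tau\lesssim\mu^{8k/3-4/3},\qquad\sup_{\tau\in I}\|L^kg\|_\Gamma\lesssim\mu^{4k/3}.$$
Therefore
$$\int_IZ(g)^2d\tau\lesssim\mu^{4/3},\qquad\int_IZ(Lg)^2d\tau\lesssim\mu^4,\qquad\int_I\|LN_\tau g\|_\Gamma^2d\tau\lesssim\mu^2.$$
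We integrate (25) and use Lemma 3.9:
$$\gamma^{-1}\mu^{2/3}\lesssim\mu\Big(\int_I\|N_\tau g\|_\Gamma^2d\tau\Big)^{1/2}+\gamma\mu^{1/3}.$$
For large $\mu$ the last term is absorbed. By (13),
$$\|1_{\{s>0\}}e^{-\gamma s}Kg\|_*\ge c\gamma^{-1}\mu^{-\kappa/2},$$
with $c$ independent of $\gamma$.

It remains to discard the times $s>t$. We use the multiplier $e^{-(\gamma-\gamma_0)\max(s,t)}$ and Proposition 3.8:
$$\|1_{\{s>t\}}e^{-\gamma s}Kg\|_*\lesssim\gamma e^{-(\gamma-\gamma_0)t}\|e^{-\gamma_0|s|}Kg\|_*\lesssim\gamma e^{-(\gamma-\gamma_0)t}\mu^{-\kappa/2}.$$
Fix $\gamma$ so large that this is at most half of the previous bound. Since $\|1_{[0,t]}e^{-\gamma s}Kg\|_*\lesssim\gamma V_t(g)^{1/2}$, the result follows. $\Box$

Finite speed of propagation carries this bound over to every domain.

**Proposition 3.11.** *In any smooth bounded domain, there exist $c,C>0$ such that $\sum_{\mu_j\le2\ell}V_t(\varphi_j)\ge cS(\ell)-C$ for all $\ell\ge1$.*

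**Proof:** *Step 1.* Suppose first that $D$ is strictly convex. Let $\|g\|_\Gamma\le1$ and $\|(\Lambda^2-\mu^2)g\|_\Gamma\le C_0\langle\mu\rangle$. We claim that
$$V_t(g)\ge c\langle\mu\rangle^{-\kappa}\big(\|g\|_\Gamma^2-C\langle\mu\rangle^{-1/3}\big). \tag{26}$$
By increasing $C$ we may assume that $\mu$ is large. Write $g=g'+g''$, where $g'$ is the projection on $\mathcal G_\mu$. Then $\|g''\|_\Gamma\lesssim\mu^{-1/3}$, and the part of $g''$ with spectrum below $\mu/2$ has norm $\lesssim\mu^{-1}$. By Proposition 3.8, and since $\kappa<5/3$,
$$V_t(g'')\lesssim\mu^{-\kappa-2/3}+\mu^{-2}\lesssim\mu^{-\kappa-1/3}.$$
Now (26) follows from Proposition 3.10 and $V_t(g)\ge\frac12V_t(g')-V_t(g'')$.

*Step 2.* Let $D$ be arbitrary. At a point $x_0\in\Gamma$ farthest from the origin, all principal curvatures are positive. There is a smooth strictly convex domain $D'$ which coincides with $D$ in a ball of center $x_0$ and small radius $3\varepsilon$.

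To construct it, write $D$ near $x_0$ as $\{x_d>h(x')\}$. Outside a small neighbourhood, replace $h$ by its second-order Taylor polynomial, using a cutoff; the Hessian stays positive definite. Take for $D'$ the set where a regularized maximum of $e^{h(x')-x_d}-1$ and $|x-x_0|^2-1$ is negative.

Let $\psi\in C^\infty(\Gamma)$ be non-zero, with $0\le\psi\le1$, and supported within distance $\varepsilon$ of $x_0$. Since $V_{t'}\lesssim V_t$ for $t'\le t$, we may assume $t\le\varepsilon$. For $\eta\in C_0^\infty(0,t)$, the integral $\int\eta(s)K(s)g\,ds$ is the trace of the smooth function
$$\int\eta(s)A^{-1/2}\sin(s\sqrt A)R^*g\,ds.$$
For $g=\psi\varphi_j$, finite speed of propagation shows that this function is supported in the ball, and is the same for $D$ and $D'$. Hence $V_t(\psi\varphi_j)$ is the same for both domains.

The $k$-fold commutator of $\Lambda^2$ with $\psi$ is a differential operator of order $k$. Therefore
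$$\|(\Lambda^2-\mu_j^2)^k(\psi\varphi_j)\|_\Gamma\le C_k\langle\mu_j\rangle^k. \tag{27}$$
By the case $k=1$, we can apply (26) in $D'$ to $\psi\varphi_j$. The local Weyl law [Hö] gives $n^{-1}\sum_{j\le n}\|\psi\varphi_j\|_\Gamma^2\to|\Gamma|^{-1}\int_\Gamma\psi^2>0$. Abel summation with the weights $\langle\mu_j\rangle^{-\kappa}$ then yields
$$\sum_{\mu_j\le\ell}V_t(\psi\varphi_j)\ge cS(\ell)-C. \tag{28}$$

*Step 3.* We remove $\psi$. Write $V_t(g)=\|\mathcal Kg\|^2$, where $\mathcal K$ is a bounded operator from $L^2(\Gamma)$ to a Hilbert space. Let $P_\ell=1_{[0,\ell]}(\Lambda)$. In Hilbert–Schmidt norm,
$$\|\mathcal K\psi P_\ell\|_{HS}\le\|\mathcal KP_{2\ell}\|_{HS}+\|\mathcal K\|\,\|(1-P_{2\ell})\psi P_\ell\|_{HS}.$$
By (27), $\|(1-P_{2\ell})\psi\varphi_j\|_\Gamma\lesssim\ell^{-d}$ for $\mu_j\le\ell$. So the last term is bounded in $\ell$, and the result follows from (28). $\Box$

## 4. The non-linear equation

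In this section $H=1/2$. We consider (1) on $[0,T]$, with deterministic initial data in $\mathsf H^1(D)\times L^2(D)$. Let $y_0\in C([0,T];L^2(\Gamma))$ be the trace of the free Neumann wave with these data.

By Duhamel's formula, $u$ is determined by its boundary value $y$. A *solution* is a predictable process $y\in L^2(\Omega\times[0,T];L^2(\Gamma))$ such that
$$y(t)=y_0(t)+\int_0^tK(t-s)b(y(s))\,ds+\sum_j\sqrt{q_j}\int_0^tK(t-s)[\sigma(y(s))\varphi_j]\,dW_j(s) \tag{29}$$
holds in this space. Each integral means the limit of the same integral with $K_n$ in place of $K$. These limits exist by dominated convergence, since the $K_n$ are uniformly bounded and converge strongly.

**Theorem 4.1.** *Let $D\subset\mathbb R^d$ be strictly convex, with $d\ge2$ arbitrary, and let $(q_j)$ be non-increasing. Equation (29) has a unique solution for all Lipschitz functions $b$ and $\sigma$ if and only if*
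$$\sum_jq_j(1+\mu_j)^{-2/3}<\infty. \tag{30}$$
*In this case, $\sup_{t\le T}E\|u(t)\|^2<\infty$.*

**Proof:** Necessity follows from Theorem 3.1, with $b\equiv0$ and $\sigma\equiv1$.

Assume (30), and let $k_\gamma(g)=\int_0^Te^{-2\gamma s}\|K(s)g\|_\Gamma^2ds$. By Proposition 3.8, $k_\gamma(g)\lesssim\|g\|_{(-1/3)}^2$. The embedding $L^2(\Gamma)\subset\mathsf H^{-1/3}(\Gamma)$ is compact, so
$$\varepsilon_\gamma:=\sup_{\|g\|_\Gamma\le1}k_\gamma(g)\to0\quad\text{as }\gamma\to\infty.$$
With $\delta_n$ as in Lemma 4.2 below, every $h\in L^2(\Gamma)$ satisfies
$$\sum_jq_jk_\gamma(h\varphi_j)\le\eta_{n,\gamma}\|h\|_\Gamma^2,\qquad\eta_{n,\gamma}=\varepsilon_\gamma\sum_{j\le n}q_j\|\varphi_j\|_\infty^2+C\delta_n .$$

Equip the predictable processes with the norm $\big(E\int_0^Te^{-2\gamma t}\|y(t)\|_\Gamma^2dt\big)^{1/2}$. By Itô's isometry and Fubini's theorem, the stochastic term of (29) is a linear map of $\sigma(y)$, of norm at most $\eta_{n,\gamma}^{1/2}$. By Minkowski's inequality, the drift term is a linear map of $b(y)$, of norm at most $(T\varepsilon_\gamma)^{1/2}$. Choose $n$ large, and then $\gamma$ large. The right side of (29) is then a contraction, which proves existence and uniqueness.

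For the last claim, the trace theorem gives $\|A^{-1/2}\sin(s\sqrt A)R^*g\|\lesssim\|g\|_{(-1/2)}$ for $s\le T$. We insert this in Duhamel's formula for $u$, and use Itô's isometry and Lemma 4.2. $\Box$

**Lemma 4.2.** *Let $(q_j)$ be non-increasing and satisfy (30). There exist finite numbers $\delta_n\to0$ such that, for all $h\in L^2(\Gamma)$ and $n\ge1$,*
$$\sum_{j\ge n}q_j\|h\varphi_j\|_{(-1/3)}^2\le\delta_n\|h\|_\Gamma^2 .$$

**Proof:** By [Hö], $\sum_{\mu_j\le\ell}\varphi_j(x)^2\lesssim\ell^{d-1}$ for $\ell\ge1$, uniformly in $x$. We split $h\varphi_j$ at frequency $\ell$. For the low frequencies we use $\langle h\varphi_j,\varphi_i\rangle=\langle h\varphi_i,\varphi_j\rangle$ and Bessel's inequality. This gives
$$\sum_{\mu_j\le\ell}\|h\varphi_j\|_{(-1/3)}^2\le\ell^{-2/3}\sum_{\mu_j\le\ell}\|h\varphi_j\|_\Gamma^2+\sum_{\mu_i\le\ell}\langle\mu_i\rangle^{-2/3}\|h\varphi_i\|_\Gamma^2\lesssim\ell^{d-5/3}\|h\|_\Gamma^2 .$$
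By (16) and Abel summation with the weights $\min(q_j,q_n)$, we may take
$$\delta_n=C\sum_j\min(q_j,q_n)\langle\mu_j\rangle^{-2/3}.$$
Since $\sum_j\langle\mu_j\rangle^{-2/3}=\infty$, condition (30) forces $q_n\to0$. Hence $\delta_n\to0$ by dominated convergence. $\Box$

## Appendix A. A boundary layer

Let $r$ be the distance to $\Gamma$, and let $y\in\Gamma$ be the nearest boundary point. For small $\delta$, these are smooth coordinates on $\{r\le\delta\}$. The volume element is $J(r,y)\,dr\,dy$ with $J\asymp1$, and
$$\Delta=\partial_r^2+(\partial_r\log J)\partial_r+\Delta_r,$$
where $\Delta_r$ is the Laplacian of the surface at distance $r$ and $\Delta_0=\Delta_\Gamma$. Let $\chi(r)\in[0,1]$ be smooth, equal to 1 near $0$, and supported in $[0,\delta)$.

**Lemma A.1.** *Let $g=\sum g_j\varphi_j$ be a finite sum and $\zeta\in\mathbb C$. Suppose that $\alpha_j=(\mu_j^2-\zeta)^{1/2}$ has positive real part whenever $g_j\ne0$. Then $R^*g=(A-\zeta)w-F$, where*
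$$\|w\|^2\lesssim\sum_j\frac{|g_j|^2}{|\alpha_j|^2\operatorname{Re}\alpha_j},\qquad\|F\|^2\lesssim\sum_j\frac{|g_j|^2(1+\mu_j+|\zeta|^{1/2})^4}{|\alpha_j|^2(\operatorname{Re}\alpha_j)^3}.$$
*If all these real parts are at least 1, the estimate for $w$ is two-sided.*

**Proof:** Let
$$w_0=\sum_jg_j\alpha_j^{-1}e^{-\alpha_jr}\varphi_j(y),\qquad w=\chi w_0,\qquad F=(-\Delta-\zeta)w.$$
Then $\partial_\nu w=g$. Green's formula gives $\langle g,Re_k\rangle=(\lambda_k^2-\zeta)\langle w,e_k\rangle-\langle F,e_k\rangle$, which is the stated identity. The estimates for $w$ follow from the orthogonality of the $\varphi_j$ at each fixed $r$.

We have $(\partial_r^2+\Delta_\Gamma+\zeta)w_0=0$, and $\Delta_r-\Delta_\Gamma$ has norm $O(r)$ from $\mathsf H^2(\Gamma)$ to $L^2(\Gamma)$. Therefore
$$\|F(r,\cdot)\|_\Gamma\lesssim r\|w_0(r,\cdot)\|_{(2)}+\|\partial_rw_0(r,\cdot)\|_\Gamma+\|w_0(r,\cdot)\|_\Gamma .$$
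We square, integrate in $r$, and use $\operatorname{Re}\alpha_j\le|\alpha_j|\le1+\mu_j+|\zeta|^{1/2}$. $\Box$

## Appendix B. A Rellich identity

We use Rellich's multiplier method [Re], with $\rho$, $X$ and $L$ as in Section 3.

**Lemma B.1.** *Let $D$ be strictly convex, $\tau\ge2\gamma$, $f\in C^\infty(\Gamma)$ and $u=U_\tau f$. Then*
$$\tau^2\|u\|^2\lesssim\|LRu\|_\Gamma\|Ru\|_\Gamma+\|f\|_\Gamma^2+\|Ru\|_\Gamma^2+\|u\|^2+\gamma\tau\|u\|\|Xu\|+\|Xu\|^2+\|\rho\nabla u\|^2 .$$

**Proof:** Multiply $-\Delta u=zu$ by $2X\bar u$, take real parts and integrate. Since $\nabla\rho=-\nu$ on $\Gamma$,
$$\begin{aligned}-2\int_D\nabla^2\rho(\nabla u,\nabla\bar u)={}&\operatorname{Re}z\,\|Ru\|_\Gamma^2-\|\Lambda Ru\|_\Gamma^2+\|f\|_\Gamma^2\\&-\int_D\Delta\rho\,\big(|\nabla u|^2-\operatorname{Re}z\,|u|^2\big)+2\operatorname{Im}z\ \operatorname{Im}\int_Du\,X\bar u .\end{aligned}$$
As $\operatorname{Re}z\le\tau^2$, the first two terms on the right add up to at most $-\langle LRu,Ru\rangle$. Multiplying the equation by $\bar u\,\Delta\rho$ shows that the integral containing $\Delta\rho$ is $O(\|f\|_\Gamma\|Ru\|_\Gamma+\|u\|\|\nabla u\|)$.

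By strict convexity, on $\overline D$ we have
$$-\nabla^2\rho(\xi,\bar\xi)\ge c|\xi|^2-C|\nabla\rho\cdot\xi|^2-C\rho^2|\xi|^2 .$$
So $\|\nabla u\|^2$ is bounded by a constant times the right side of the claim. Finally,
$$\tfrac12\tau^2\|u\|^2\le\operatorname{Re}z\,\|u\|^2\le\|\nabla u\|^2+\|f\|_\Gamma\|Ru\|_\Gamma .\qquad\Box$$
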